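\documentclass[reqno,12pt,oneside]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincoro}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Sch}{\operatorname{Sch}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[Invariant distributions of higher order]{Invariant distributions of higher order\\ for critical circle maps}
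\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37E10; Secondary 37E20, 37C40}
\keywords{Critical circle maps, invariant distributions, cohomological equation, renormalization}

\begin{abstract}
Let $f$ be a multicritical circle map with irrational rotation number. De Faria, Guarino and Nussenzveig proved that its invariant distributions of order at most $1$ are multiples of the invariant measure. They conjectured that, for $C^\infty$ maps, the same holds in every order. We disprove this conjecture. For almost every $\rho$, and for every quadratic irrational $\rho$, \emph{every} $C^\infty$ critical circle map with rotation number $\rho$ has an invariant distribution which is not a measure. This distribution obstructs the approximate linearization of the map. For typical $\rho$ the least order of such an obstruction is comparable to the exponential growth rate of the denominators of $\rho$, and no such obstruction exists when that rate is infinite.
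\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A circle homeomorphism without periodic points preserves exactly one probability measure $\mu$. If the map $f$ is smooth it also acts on distributions, and one may ask whether it preserves any besides the multiples of $\mu$. If it does not, $f$ is called \emph{distributionally uniquely ergodic}. By the Hahn--Banach theorem, this happens exactly when every smooth function of zero $\mu$-mean is a $C^\infty$ limit of coboundaries $v\circ f-v$. Avila and Kocsard \cite{AK} proved that all $C^\infty$ circle diffeomorphisms with irrational rotation number have this property.

Here we consider the same question for \emph{multicritical circle maps}. These are smooth orientation-preserving homeomorphisms of $S^1=\R/\Z$ with finitely many critical points, all non-flat. When there is just one critical point we speak of a \emph{critical circle map}. Rotation numbers will always be irrational, so that the maps are minimal \cite{Yo1}.

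Earlier work on the question goes through \emph{automorphic measures} of exponent $s$, that is, probability measures whose Jacobian under $f$ is $(Df)^s$. Douady and Yoccoz \cite{DY} proved their existence and uniqueness for diffeomorphisms, and Navas and Triestino \cite{NT} used the case $s=1$ to exclude invariant distributions of order $1$. For multicritical circle maps, existence and uniqueness are due to de Faria, Guarino and Nussenzveig \cite{dFGN} for $s\ge0$, and to Goncharuk and Yampolsky \cite{GY} for $s<0$. It is deduced in \cite{dFGN} that the invariant distributions of order at most $1$ are the multiples of $\mu$. The introduction of that paper leaves higher orders open, and conjectures that $C^\infty$ multicritical circle maps are distributionally uniquely ergodic.

We show that the conjecture is false, and that for one critical point its failure is the typical behaviour. One explicit function is enough to see this. Let $F$ be a lift of $f$ with translation number $\rho\in(0,1)$, and set
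\[
w=F-\Id-\rho .
\]
This is a smooth function on the circle, and $\int w\,d\mu=0$.

\begin{definition}
A \emph{linearization obstruction} of order at most $k$ for $f$ is a continuous linear functional $T$ on $C^k(S^1)$ such that
\[
T(u\circ f)=T(u)\ \text{ for all } u\in C^k(S^1),\qquad T(1)=0,\qquad T(w)=1 .
\]
\end{definition}

Such a $T$ is an invariant distribution and is not a multiple of $\mu$. It exists if and only if $w$ is not a $C^k$ limit of coboundaries. Equivalently, $\|H\circ F-H-\rho\|_{C^k}$ is bounded away from zero over all $H$ with $H-\Id\in C^k(S^1)$.

Let $G$ be the Gauss map on the irrationals of $(0,1)$, and let $q_n$ be the denominators of the convergents of $\rho$. For an ergodic $G$-invariant probability measure $\nu$, put
\[
\ell(\nu)=-\int\log x\,d\nu(x).
\]
By Birkhoff's theorem, $\frac1n\log q_n\to\ell(\nu)$ for $\nu$-almost every $\rho$. The number $\ell(\nu)$ is finite if and only if the logarithm of the first partial quotient is $\nu$-integrable. Our main result is the following.

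\begin{maintheorem}[Existence of invariant distributions]\label{thmA}
Let $\nu$ be an ergodic $G$-invariant probability measure with $\ell(\nu)<\infty$. There is a set $\mathcal E$ with $\nu(\mathcal E)=1$ and the following property. Let $f$ be any $C^\infty$ critical circle map whose rotation number $\rho$ satisfies $G^m(\rho)\in\mathcal E$ for some $m\ge0$. Then $f$ has a linearization obstruction of order at most $C_d\,\ell(\nu)$, where $C_d$ depends only on the criticality $d$ of $f$.
\end{maintheorem}

The hypothesis $\ell(\nu)<\infty$ cannot be dropped, and the bound on the order is optimal up to the constant. This follows from our second result, which holds for all rotation numbers.

\begin{maintheorem}[Lower bound for the order]\label{thmB}
Let $f$ be a $C^\infty$ critical circle map with criticality $d$ and any irrational rotation number. If $f$ has a linearization obstruction of order at most $k$, where $k\ge1$, then
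\[
\limsup_{n\to\infty}\frac1n\log q_n\le k\log K ,
\]
where $K>1$ depends only on $d$.
\end{maintheorem}

\subsection{Applications}
The Gauss measure and the measures on periodic orbits of $G$ satisfy the hypothesis of Theorem \ref{thmA}. This gives the answer to the conjecture.

\begin{maincoro}[Failure of distributional unique ergodicity]\label{corC}
If $\rho$ is a quadratic irrational, or belongs to a certain set of full Lebesgue measure, then no $C^\infty$ critical circle map with rotation number $\rho$ is distributionally uniquely ergodic. For every $N\ge1$ and almost every $\rho$, there is a real-analytic multicritical circle map with $N$ critical points and rotation number $\rho$ which is not distributionally uniquely ergodic.
\end{maincoro}

The proof in \cite{dFGN} for order $1$ uses that the densities $q_n^{-1}\sum_{i<q_n}Df^i$ are almost invariant in the uniform norm. In higher regularity nothing can replace them.

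\begin{maincoro}[No almost invariant densities]\label{corD}
Let $f$ be as in Theorem \ref{thmA}. There are $k\in\N$ and $\varepsilon>0$ such that $\|(\psi\circ f)Df-\psi\|_{C^k}\ge\varepsilon$ for every $\psi\in C^\infty(S^1)$ with $\int\psi\,dx=1$.
\end{maincoro}

Several questions remain open. We do not know whether distributional unique ergodicity fails for \emph{every} irrational rotation number; by Theorem \ref{thmB}, the function $w$ alone cannot settle this. We reach maps with several critical points only through coverings, because the proof uses a rigidity theorem which is not available for general multicritical maps. Finally, we do not compute $C_d$, so we do not decide whether the orders $2$ and $3$ occur.

\medskip

The idea behind Theorem \ref{thmA} is as follows. The Birkhoff sum of $w$ at time $q_n$ equals a coboundary minus the constant $q_n\rho-p_n$. The critical point prevents any smooth coboundary from absorbing these constants, so they decay under renormalization at an exponential rate independent of $k$. On the other hand, the essential growth rate of renormalization on $C^k$ tends to $-\infty$ with $k$. For large $k$, the constants must therefore be detected by a continuous functional.

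Obtaining invariant distributions from the exponents of a renormalization cocycle is an idea we take from the work of Forni \cite{Fo} and of Marmi, Moussa and Yoccoz \cite{MMY} on translation flows and interval exchange maps. See also Giulietti and Liverani \cite{GL} for a transfer operator version. The two deep results we use, besides the real bounds, are the rigidity theorem of Guarino, Martens and de Melo \cite{GMdM} and the multiplicative ergodic theorem of Gonz\'alez-Tokman and Quas \cite{GTQ}.

\medskip

In \S\ref{prelim} we collect the facts we need on critical circle maps. In \S\ref{sums} we renormalize Birkhoff sums and reduce Theorem \ref{thmA} to the closedness of a space of functions. In \S\ref{model} we compare the renormalizations of $f$ with a stationary sequence, and in \S\ref{exist} we use this to prove closedness. Theorem \ref{thmB} is proved in \S\ref{lower}, and the corollaries in \S\ref{appl}.

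\section{Critical circle maps}\label{prelim}

From now until \S\ref{appl}, $f$ is a $C^\infty$ critical circle map with critical point $0$ and irrational rotation number $\rho=[a_0,a_1,\dots]$. Thus $Df>0$ away from $0$, and $Df$ vanishes at $0$ to order exactly $d-1$, where $d\ge3$ is odd. The lift $F$ satisfies $0<F(0)<1$.

We write $\|\cdot\|_k$ for the $C^k$ norm. The letters $C$ and $c$ denote positive constants which may depend on the maps and on the order of differentiation, but not on the level of renormalization. The symbol $\asymp$ means comparability up to such constants.

\subsection{Combinatorics and real bounds}
Let $p_n/q_n$ be the convergents of $\rho$, with $q_{-1}=0$, $q_0=1$ and $q_{n+1}=a_nq_n+q_{n-1}$. Put
\[
F_n=F^{q_n}-p_n,\qquad x_n=F_n(0),\qquad \beta_n=q_n\rho-p_n .
\]
Then $F_{n+1}=F_n^{a_n}\circ F_{n-1}$, the signs of the $x_n$ alternate, and $|\beta_n|>1/(2q_{n+1})$. Let $I_n$ be the closed interval with endpoints $0$ and $x_n$. The intervals $f^i(I_n)$ with $0\le i<q_{n+1}$, and $f^i(I_{n+1})$ with $0\le i<q_n$, are the atoms of the \emph{dynamical partition} $\cP_n$. These partitions are nested, and each atom of $\cP_n$ contains at least two atoms of $\cP_{n+2}$.

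\begin{theorem}[Real bounds]\label{realbounds}
There is $K=K(d)\ge2$ such that, for all sufficiently large $n$, the lengths of adjacent atoms of $\cP_n$ differ by a factor at most $K$. Moreover, there is $C=C(f)$ such that, for all $n$ and all $0\le i<q_{n+1}$, the restriction of $f^i$ to $f(I_n)$ is a diffeomorphism with $\sup Df^i\le C\inf Df^i$.
\end{theorem}

These are the bounds of Herman and \'Swi\k{a}tek; see \cite[\S3]{dFdM}, and also \cite[\S2.1]{GMdM} and \cite[\S5.1]{dFGN}. Put $\theta=(K/(K+1))^{1/2}$, so that $K^{-1}<\theta<1$. It follows that
\begin{equation}\label{scaling}
|x_{n+1}|\asymp|x_n|,\qquad cK^{-n}\le|x_n|\le C\theta^n,\qquad |\Delta'|\le C\theta^m|\Delta|
\end{equation}
whenever $\Delta'\in\cP_{n+m}$ is contained in $\Delta\in\cP_n$.

We also need bounds on higher derivatives. Estimates of this kind appear in \cite[Appendix A]{dFdM}; we prove the form we use.

\begin{lemma}\label{Ck}
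For $0\le i\le q_{n+1}$ and $t\in[0,1]$, let
\[
\Gamma_{n,i}(t)=\frac{F^i(x_nt)-F^i(0)}{F^i(x_n)-F^i(0)} .
\]
For each $k$, the norms $\|\Gamma_{n,i}\|_k$ are bounded independently of $n$ and $i$. For $i\ge1$ we have $D\Gamma_{n,i}(t)\asymp t^{d-1}$.
\end{lemma}

\begin{proof}
For $1\le l<q_{n+1}$ put $\epsilon_l=|f^l(I_n)|/\dist(f^l(I_n),0)$. We first show that $\sum_l\epsilon_l^2\le C$. Let $J_m=I_m\cup I_{m+1}$ for $m\ge0$, and $J_{-1}=S^1$. Up to endpoints, each $f^l(I_n)$ lies in $J_{m-1}\setminus J_m$ for one $m\in\{0,\dots,n\}$. By \eqref{scaling}, the atoms which belong to a given $m$ are at distance at least $c|J_{m-1}|$ from $0$, and have length at most $C\theta^{n-m}|J_{m-1}|$. Their total length is at most $|J_{m-1}|$. So they contribute at most $C\theta^{n-m}$ to the sum, and the claim follows.

Let $\phi_l\colon[0,1]\to[0,1]$ be the map $f\colon f^l(I_n)\to f^{l+1}(I_n)$ in affine coordinates. Put $\psi_i=\phi_{i-1}\circ\dots\circ\phi_1$, with $\psi_1=\Id$. Then $\Gamma_{n,i}=\psi_i\circ\phi_0$ for $i\ge1$, and $D\psi_i\asymp1$ by Theorem \ref{realbounds}. The Schwarzian derivative of $f$ satisfies $|D^j\Sch f(x)|\le C\dist(x,0)^{-2-j}$. Hence $\|\Sch\phi_l\|_j\le C\epsilon_l^2$ for $1\le l<q_{n+1}$. Now
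\[
\Sch\psi_i=\sum_{l=1}^{i-1}(\Sch\phi_l\circ\psi_l)(D\psi_l)^2 .
\]
So if all the $\psi_l$ are uniformly bounded in $C^{j+1}$, then the $\Sch\psi_i$ are uniformly bounded in $C^j$. The function $y=(D\psi_i)^{-1/2}\asymp1$ solves $y''=-\frac12(\Sch\psi_i)y$. It is therefore bounded in $C^{j+2}$, and $\psi_i$ is bounded in $C^{j+3}$. Induction from $j=0$ bounds the $\psi_i$ in every $C^k$. Finally, as $n\to\infty$, $\phi_0$ converges to $t^d$ in $C^\infty$, and $D\phi_0(t)/t^{d-1}$ converges uniformly to $d$.
\end{proof}

\subsection{Commuting pairs and rigidity}
By a \emph{pair} $\zeta=(\eta,\xi)$ we mean two increasing $C^\infty$ maps
\[
\eta\colon[0,1]\to[-s,1],\qquad \xi\colon[-s,0]\to[-s,1],\qquad \eta(0)=-s<0,\quad \xi(0)=1,
\]
with two properties. Their derivatives vanish only at $0$, to order exactly $d-1$. The maps $\eta\circ\xi$ and $\xi\circ\eta$ have the same one-sided Taylor series at $0$. We topologize pairs by $C^\infty$ convergence of $\eta(t)$ and $\xi(-st)$ on $[0,1]$.

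The pair has \emph{height} $a\ge1$ if $\eta^{a+1}(1)<0<\eta^a(1)$. In that case we put $r=\eta^a(1)$, and the \emph{renormalization} $\cR\zeta$ is
\[
\Big(\,t\mapsto -s^{-1}\eta^a(\xi(-st))\ \text{ on }[0,1],\quad t\mapsto -s^{-1}\eta(-st)\ \text{ on }[-r/s,0]\,\Big).
\]
For $n\ge0$ the map $f$ defines the pair $\zeta_n(f)=(\eta_n,\xi_n)$, where
\[
\eta_n(t)=F_{n+1}(x_nt)/x_n,\qquad \xi_n(t)=F_n(x_nt)/x_n,\qquad s_n=-x_{n+1}/x_n .
\]
It has height $a_{n+1}$, with $r_n=s_ns_{n+1}$, and $\cR\zeta_n(f)=\zeta_{n+1}(f)$. Note that $\xi_{n+1}$ is a rescaled restriction of $\eta_n$. So by \eqref{scaling} and Lemma \ref{Ck}, these pairs are bounded in every $C^k$, and
\begin{equation}\label{pairbounds}
s_n\asymp r_n\asymp1,\qquad D\eta_n(t)\asymp t^{d-1},\qquad D\xi_n(t)\asymp|t|^{d-1}.
\end{equation}

Conversely, Lanford's classical gluing procedure turns pairs into circle maps.

\begin{lemma}\label{glue}
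Suppose that $\zeta,\cR\zeta,\cR^2\zeta,\dots$ have heights $a_0,a_1,a_2,\dots$. There is a $C^\infty$ critical circle map $f$, with criticality $d$ and rotation number $[a_0,a_1,\dots]$, such that $\zeta_n(f)=\cR^{n+1}\zeta$ for all large $n$.
\end{lemma}

\begin{proof}
Put $b=\eta(1)=\xi(-s)$. As the height is finite, $\eta$ has no fixed point, and $0<b<1$. Extend $\xi$ to a diffeomorphism near $-s$, and use it as a transition map to glue the endpoints of $[-s,b]$. On the resulting circle, consider the homeomorphism equal to $\eta\circ\xi$ on $[-s,0]$ and to $\eta$ on $[0,b]$. In the chart at $b$, it is given by $\eta$ on both sides of the glued point. With values read in that chart, it is $\eta\circ\xi$ to the left of $0$ and $\xi\circ\eta$ to the right. So it is $C^\infty$, and its only critical point is $0$.

Identify this circle with $\R/\Z$ by an orientation-reversing diffeomorphism which is linear near $0$, and let $f$ be the resulting map. On the universal cover, $\xi$ represents $F_{-1}=\Id-1$ and $\eta$ represents $F_0=F$. The $n$-th partial quotient of the rotation number is the largest $a$ such that $F_n^a(x_{n-1})$ has the sign of $x_{n-1}$. So the recursion defining the $F_n$ is the one defining $\cR$, and the partial quotients are the heights. The pairs agree once $I_n\cup I_{n+1}$ lies in the linear part of the chart.
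\end{proof}

\begin{theorem}[{Rigidity \cite[Theorem A]{GMdM}}]\label{rigidity}
Let two $C^4$ critical circle maps, both with critical point $0$, have the same odd criticality and the same irrational rotation number. Then the conjugacy $h$ between them which fixes $0$ is a $C^1$ diffeomorphism, and $h(x)=Dh(0)\,x+O(|x|^{1+\alpha})$ for some $\alpha>0$.
\end{theorem}

\section{Renormalized Birkhoff sums}\label{sums}

In this section we study how renormalization acts on observables. The outcome is a criterion for the existence of a linearization obstruction (Proposition \ref{criterion}).

\subsection{The renormalization cocycle}
Let $X^k=C^k([0,1])^2$, with the maximum norm. A pair $\zeta$ of height $a$ defines maps of $[0,1]$ into itself by
\[
g_*(t)=rt,\qquad g_j(t)=\eta^j(\xi(-st))\quad(0\le j<a).
\]
It also defines a bounded operator on $X^k$,
\[
A_\zeta(v_1,v_2)=\Big(v_2\circ g_*,\ v_1+\sum_{j=0}^{a-1}v_2\circ g_j\Big).
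\]
We write $A_n=A_{\zeta_n(f)}$. For $u\in C^k(S^1)$ let $S_qu=\sum_{i<q}u\circ f^i$, and define $U_n(u)\in X^k$ by
\[
U_n(u)(t)=\big(S_{q_n}u(x_{n+1}t),\ S_{q_{n+1}}u(x_nt)\big).
\]
Since $S_{q_{n+2}}u=S_{q_n}u+\sum_{j<a_{n+1}}(S_{q_{n+1}}u)\circ F_{n+1}^j\circ F_n$, we have
\[
U_{n+1}(u)=A_nU_n(u).
\]

Each component of $A_{n+m-1}\cdots A_n(v_1,v_2)$ is a sum of terms $v_1\circ g$ and $v_2\circ g$. We call the maps $g$ the \emph{branches}, and write $|g|=|g(1)-g(0)|$. To identify them, cut the orbits of $I_{n+m+1}$ and $I_{n+m}$ at their returns to $I_n\cup I_{n+1}$. One sees that there is one branch for each atom of $\cP_{n+m}$ inside $I_n\cup I_{n+1}$. In linear coordinates, it is the iterate of $f$ which maps $I_{n+m+1}$ or $I_{n+m}$ onto that atom. Hence \eqref{scaling} and Lemma \ref{Ck} give
\begin{equation}\label{branches}
\sum_g|g|\le2,\qquad |g|\le C\theta^m,\qquad \|D^ig\|_0\le C_i|g|\quad(i\ge1).
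\end{equation}
The number of branches is at most $N_{n,m}=\prod_{i=1}^m(a_{n+i}+2)$.

\begin{lemma}\label{LY}
For each $k\ge1$ there is $C$ such that, for all $n$, all $m\ge1$ and all $U\in X^k$,
\[
\|A_{n+m-1}\cdots A_nU\|_k\le C\theta^{(k-1)m}\|U\|_k+CN_{n,m}\|U\|_{k-1}.
\]
\end{lemma}

\begin{proof}
Among the derivatives of $v\circ g$ of order at most $k$, the only term involving $D^kv$ is $(D^kv\circ g)(Dg)^k$. By \eqref{branches}, $\sum_g\|Dg\|_0^k\le C\theta^{(k-1)m}$. The other terms are at most $C\|v\|_{k-1}$ for each branch.
\end{proof}

\subsection{Functions with rapidly decaying sums}
For $\lambda>0$, consider the linear subspace
\[
\cZ_{k,\lambda}=\Big\{u\in C^k(S^1):\ \sup_{n\ge0}e^{\lambda n}\|U_n(u)\|_k<\infty\Big\}.
\]
The next lemma is where the critical point produces an obstruction.

\begin{lemma}\label{notslow}
Let $j\ge1$ be an integer with $\liminf\frac1n\log q_n<j\log(1/\theta)$. Let $k\ge j$ and $\lambda>j\log K$. Then there is no $v\in C^k(S^1)$ such that $w-(v\circ f-v)\in\cZ_{k,\lambda}$.
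\end{lemma}

\begin{proof}
Suppose that $u=w-(v\circ f-v)\in\cZ_{k,\lambda}$, and put $H=\Id-v$ on $\R$. The sums telescope:
\begin{equation}\label{telescope}
S_{q_{n+1}}u=H\circ F_{n+1}-H-\beta_{n+1}.
\end{equation}
Differentiating, and using the bound on $U_n(u)$, we get
\begin{equation}\label{derivative}
\big|(DH\circ F_{n+1})\,DF_{n+1}-DH\big|\le Ce^{-\lambda n}|x_n|^{-1}\qquad\text{on } I_n .
\end{equation}
Since $DF_{n+1}(0)=0$, this gives $|DH(0)|\le Ce^{-\lambda n}K^n$ for all $n$. Hence $DH(0)=0$.

Let $y_n=F_{n+1}^{-1}(0)$. As $\eta_n(0)<0<\eta_n(1)$, this point lies in $I_n$, and $|y_n|\asymp|x_n|$ by \eqref{pairbounds}. At $y_n$ the first term of \eqref{derivative} vanishes, because $DH(0)=0$. Therefore
\[
|y_n\,DH(y_n)|\le Ce^{-\lambda n}=o(|y_n|^j),
\]
where we used $|y_n|\ge cK^{-n}$ and $\lambda>j\log K$. Since $y_n\neq0$ and $y_n\to0$, the Taylor polynomial of degree $j-1$ of $DH$ at $0$ vanishes. Thus $H(x)-H(0)=o(|x|^j)$.

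Now evaluate \eqref{telescope} at $0$:
\[
\frac1{2q_{n+2}}<|\beta_{n+1}|\le|H(x_{n+1})-H(0)|+Ce^{-\lambda n}\le C\theta^{jn}.
\]
This contradicts the choice of $j$.
\end{proof}

\begin{prop}\label{criterion}
Let $j$, $k$ and $\lambda$ be as in Lemma \ref{notslow}, and suppose that $\lambda\le k\log(1/\theta)$. If $\cZ_{k,\lambda}$ is closed in $C^k(S^1)$, then $f$ has a linearization obstruction of order at most $k$.
\end{prop}

\begin{proof}
Suppose that $v\in C^k(S^1)$ satisfies $D^iv(0)=0$ for $0\le i<k$. On $[-s_n,1]$, the function $v_n(t)=v(x_nt)$ has $C^k$ norm at most $C|x_n|^k\le C\theta^{kn}$. The two components of $U_n(v\circ f-v)$ are
\[
(v_n\circ\xi_n-v_n)(-s_nt)\qquad\text{and}\qquad (v_n\circ\eta_n-v_n)(t).
\]
As the pairs are bounded in $C^k$, we get $v\circ f-v\in\cZ_{k,\lambda}$.

Such functions $v$ form a subspace of finite codimension. So, if $\mathrm B=\{v\circ f-v: v\in C^k(S^1)\}$, then $\cZ_{k,\lambda}+\mathrm B$ is the sum of $\cZ_{k,\lambda}$ and a finite-dimensional space. It is therefore closed, and by Lemma \ref{notslow} it does not contain $w$. The Hahn--Banach theorem gives a continuous functional $T_0$ which vanishes on $\mathrm B$ and has $T_0(w)=1$. Since $\int w\,d\mu=0$, we may take $T=T_0-T_0(1)\mu$.
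\end{proof}

\section{A stationary model}\label{model}

Closedness of $\cZ_{k,\lambda}$ will come from a gap in the Lyapunov spectrum. The sequence $(A_n)$ is not stationary, so in this section we build a stationary sequence which approximates it. Fix $d$, and a measure $\nu$ as in Theorem \ref{thmA}.

\subsection{Construction}

\begin{prop}\label{stationary}
There are a compact metrizable set $\mathcal K$ of pairs and an ergodic probability measure $P$ for the shift $\sigma$ on $(\N\times\mathcal K)^{\Z}$ with the following properties. Write $\omega=(\hat a_{n+1},\hat\zeta_n)_{n\in\Z}$.
\begin{enumerate}
\item[(a)] The number $[\hat a_0,\hat a_1,\dots]$ has distribution $\nu$.
\item[(b)] Almost surely, $\hat\zeta_n$ has height $\hat a_{n+1}$ and $\cR\hat\zeta_n=\hat\zeta_{n+1}$ for all $n$.
\item[(c)] Almost surely, the operators $\hat A_n=A_{\hat\zeta_n}$ satisfy \eqref{branches} and Lemma \ref{LY}, with constants independent of $\omega$.
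\end{enumerate}
\end{prop}

\begin{proof}
Choose $\rho_0$ such that each finite word occurs in its continued fraction with the frequency given by $\nu$. By continuity of the rotation number, there is a $C^\infty$ critical circle map $f_0$ with criticality $d$ and rotation number $\rho_0$. Let $\mathcal K$ be the closure of $\{\zeta_n(f_0):n\ge0\}$. By the $C^k$ bounds and \eqref{pairbounds}, it is compact and consists of pairs.

Let $z_n=(a_{n+1}(\rho_0),\zeta_n(f_0))$ for $n\ge0$, and let $z_n=z_0$ for $n<0$. The measures $\frac1N\sum_{i<N}\delta_{\sigma^iz}$ are tight, by the choice of $\rho_0$. Any limit point is shift-invariant, and its marginal on $\N^\Z$ is the natural extension of $\nu$. This marginal is ergodic, so almost every ergodic component has the same one. Let $P$ be such a component, chosen with support inside that of the limit measure. This gives (a).

For $P$-almost every $\omega$, every finite block of $\omega$ is a limit of blocks of $(z_n)_{n\ge0}$, and we may assume that these have the same integer entries. For the pairs of $f_0$, with $a=a_{n+1}$, we have
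\[
\eta_n^a(1)=r_n\ge c,\qquad \eta_n^{a+1}(1)=-s_n\eta_{n+1}(1)\le-s_nr_{n+1}\le-c .
\]
So the heights are preserved in the limit. For a fixed height, $\cR\zeta$ and the maps $g_*$, $g_j$ depend continuously on $\zeta$. Hence (b) holds, and the inequalities \eqref{branches} pass to the limit. Lemma \ref{LY} was deduced from these alone, which gives (c).
\end{proof}

Since $\ell(\nu)<\infty$, the function $\log\hat a_0$ is integrable. So, almost surely,
\begin{equation}\label{subexp}
\log\hat a_n=o(n)\qquad\text{as } n\to\infty .
\end{equation}

\subsection{Exponential dichotomy}
The \emph{index of compactness} of an operator is the infimum of all $\epsilon$ such that the image of the unit ball is covered by finitely many balls of radius $\epsilon$. A positive measurable function $M$ is \emph{tempered} if $\frac1n\log M(\sigma^n\omega)\to0$ almost surely. We use the multiplicative ergodic theorem in the following form.

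\begin{theorem}[{\cite[Theorem 2.10 and Lemma 2.12]{GTQ}}]\label{MET}
Let $\sigma$ be an invertible ergodic transformation of a Lebesgue probability space, and let $X$ be a separable Banach space. Let $A_\omega$ be bounded operators on $X$ such that $\omega\mapsto A_\omega U$ is measurable for each $U\in X$, and $\log^+\|A_\omega\|$ is integrable. Let $\chi_1$ and $\kappa$ be the exponential growth rates of the norm and of the index of compactness of $A_\omega^m=A_{\sigma^{m-1}\omega}\cdots A_\omega$, and suppose that $\kappa<\chi_1$.

Then, for each $\chi$ outside a discrete subset of $(\kappa,\chi_1)$, there are $\gamma>0$ and a measurable splitting $X=E(\omega)\oplus V(\omega)$ into closed subspaces, such that almost surely:
\begin{enumerate}
\item[(a)] $\dim E(\omega)<\infty$, $A_\omega E(\omega)=E(\sigma\omega)$ and $A_\omega V(\omega)\subset V(\sigma\omega)$;
\item[(b)] non-zero vectors of $E(\omega)$ have Lyapunov exponent greater than $\chi+\gamma$, and vectors of $V(\omega)$ have upper Lyapunov exponent smaller than $\chi-\gamma$;
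\item[(c)] the projection $\Pi_\omega$ onto $E(\omega)$ along $V(\omega)$ has tempered norm.
\end{enumerate}
\end{theorem}

Let $k\ge3$. We apply this theorem to $\hat A_0$ acting on $X^{k-1}$. For each $U$, the vector $\hat A_0U$ depends continuously on $\omega$. We have $\|\hat A_0\|\le C\hat a_1$, so $\log^+\|\hat A_0\|$ is integrable. Acting on the constant vector $(1,1)$ shows that $\chi_1\ge0$.

To bound $\kappa$ we use Hennion's argument \cite{He}. The unit ball of $X^{k-1}$ is a finite union of sets of arbitrarily small diameter in $X^{k-2}$. By Lemma \ref{LY}, the index of compactness of $\hat A_{m-1}\cdots\hat A_0$ is then at most $C\theta^{(k-2)m}$. Hence $\kappa\le(k-2)\log\theta<0$.

The theorem thus applies to $\chi=-\lambda$, for all $\lambda$ outside a discrete subset of the interval $\big(0,(k-2)\log(1/\theta)\big)$. Call such $\lambda$ \emph{admissible} for $k$. Given an admissible $\lambda$, put
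\[
\hat L_n=e^\lambda\hat A_n,\qquad \hat L_{m,n}=\hat L_{m-1}\cdots\hat L_n,\qquad \Pi_n=\Pi_{\sigma^n\omega}.
\]
We write $\hat L_{m,n}^{-1}$ for the inverse of $\hat L_{m,n}\colon E(\sigma^n\omega)\to E(\sigma^m\omega)$. The next lemma is standard; compare \cite[Proposition 3.2]{BD}.

\begin{lemma}\label{dichotomy}
For almost every $\omega$ and every $\epsilon>0$ there is $C$ such that, for $0\le n\le m$, in the operator norm of $X^{k-1}$,
\[
\|\hat L_{m,n}(\Id-\Pi_n)\|\le Ce^{\epsilon n-\gamma(m-n)},\qquad \|\hat L_{m,n}^{-1}\Pi_m\|\le Ce^{\epsilon m-\gamma(m-n)} .
\]
\end{lemma}

\begin{proof}
Let
\[
M_V(\omega)=\sup_{m\ge0}e^{\gamma m}\|\hat L_{m,0}|_{V(\omega)}\|,\qquad M_E(\omega)=\sup_{m\ge0}e^{\gamma m}\|\hat L_{m,0}^{-1}\| .
\]
The first is finite by the uniform boundedness principle. The second is finite by the finite-dimensional Oseledets theorem applied to the bundle $E$. With $B=\max\{1,e^\gamma\|\hat L_0\|\}$ we have
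\[
M_V\le B\cdot M_V\circ\sigma,\qquad M_E\circ\sigma\le B\cdot M_E .
\]
So, for $M=M_V$ and for $M=M_E$, the function $\log M\circ\sigma-\log M$ is bounded on one side by an integrable function. By Birkhoff's theorem, $\frac1n\log M(\sigma^n\omega)$ has a limit in $[-\infty,\infty]$. By Poincar\'e recurrence this limit is $0$. Thus $M_V$ and $M_E$ are tempered, as is $\|\Pi_\omega\|$, and the lemma follows.
\end{proof}

\subsection{Comparison with the model}

\begin{lemma}\label{close}
Let $\omega$ satisfy \eqref{subexp} and items (b) and (c) of Proposition \ref{stationary}. Let $f$ have criticality $d$, and suppose that $a_n=\hat a_n$ for all $n\ge m$. For each $k\ge1$ there are $C,\delta>0$ such that
\[
\|(A_n-\hat A_n)U\|_{k-1}\le Ce^{-\delta n}\|U\|_k\qquad\text{for all $n\ge0$ and } U\in X^k .
\]
\end{lemma}

\begin{proof}
It is enough to consider large $n$. Apply Lemma \ref{glue} to $\zeta_m(f)$ and to $\hat\zeta_m$. We get two critical circle maps $f'$ and $\hat f$ with the same rotation number. After the same shift of indices, their pairs are eventually $\zeta_n(f)$ and $\hat\zeta_n$. Let $x_n'$ be the closest returns of $f'$, with the shifted index. Let $h$ be the conjugacy from $f'$ to $\hat f$ given by Theorem \ref{rigidity}. Then $h_n(t)=h(x_n't)/h(x_n')$ is a homeomorphism of $[0,1]$, and $\|h_n-\Id\|_0\le C\theta^{\alpha n}$.

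Let $g_*,g_j$ and $\hat g_*,\hat g_j$ be the maps associated with $\zeta_n(f)$ and $\hat\zeta_n$. The conjugacy equation gives
\[
\hat g_j\circ h_{n+1}=h_n\circ g_j,\qquad \hat g_*(1)=h_n(g_*(1)).
\]
The $g_j$ are uniformly Lipschitz by \eqref{branches}, and $g_*$, $\hat g_*$ are linear. So corresponding branches satisfy $\|g-\hat g\|_0\le C\theta^{\alpha n}$, uniformly in $j$. They are also uniformly bounded in $C^{2k}$. The interpolation inequality $\|\phi\|_k^2\le C\|\phi\|_0\|\phi\|_{2k}$ then gives $\|g-\hat g\|_k\le C\theta^{\alpha n/2}$. Consequently
\[
\|v\circ g-v\circ\hat g\|_{k-1}\le C\theta^{\alpha n/2}\|v\|_k .
\]
We conclude by summing over the branches, whose number is $e^{o(n)}$ by \eqref{subexp}.
\end{proof}

\section{Existence}\label{exist}

We now transfer the dichotomy of the model to $f$, using Perron's variation of constants method. Lemma \ref{close} loses one derivative. We recover it with Lemma \ref{LY}, in the spirit of Keller and Liverani \cite{KL}.

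\begin{prop}\label{closed}
Let $k\ge3$, and let $\lambda$ be admissible for $k$. Let $f$ and $\omega$ be as in Lemma \ref{close}, and suppose that $\omega$ satisfies the conclusion of Lemma \ref{dichotomy}. Then $\cZ_{k,\lambda}$ is closed in $C^k(S^1)$.
\end{prop}

\begin{proof}
For $u\in\cZ_{k,\lambda}$ put $W_n=e^{\lambda n}U_n(u)$. We will find $C$, independent of $u$, such that
\begin{equation}\label{apriori}
\sup_{n\ge0}\|W_n\|_k\le C\|u\|_k\qquad\text{for all } u\in\cZ_{k,\lambda}.
\end{equation}
Since each $U_n$ is continuous on $C^k(S^1)$, this bound passes to $C^k$ limits, and the proposition follows.

We may assume that $\delta\le\gamma$ in Lemma \ref{close}. Put $\epsilon=\delta/4$. Since $\lambda<(k-1)\log(1/\theta)$, Lemma \ref{LY} and \eqref{subexp} give an integer $m_0\ge1$ such that
\begin{equation}\label{LY2}
\|W_{n+m_0}\|_k\le\tfrac12\|W_n\|_k+Ce^{\epsilon n}\|W_n\|_{k-1}\qquad\text{for all } n\ge0 .
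\end{equation}

Let $N$ be a large integer, to be chosen, and let $M=\sup_{n\ge N}\|W_n\|_k<\infty$. In the following estimates the constants do not depend on $N$ or $u$. By Lemma \ref{close},
\[
W_{n+1}=\hat L_nW_n+R_n,\qquad\text{where}\quad\|R_n\|_{k-1}\le Ce^{-\delta n}M\quad(n\ge N).
\]
The projections commute with the model operators. Hence, for $m>n\ge N$,
\begin{align*}
(\Id-\Pi_n)W_n&=\hat L_{n,N}(\Id-\Pi_N)W_N+\sum_{i=N}^{n-1}\hat L_{n,i+1}(\Id-\Pi_{i+1})R_i,\\
\Pi_nW_n&=\hat L_{m,n}^{-1}\Pi_mW_m-\sum_{i=n}^{m-1}\hat L_{i+1,n}^{-1}\Pi_{i+1}R_i .
\end{align*}
The term containing $W_m$ tends to $0$ as $m\to\infty$, because $W_m$ is bounded and $\epsilon<\gamma$. Lemma \ref{dichotomy} therefore gives
\[
\|W_n\|_{k-1}\le Ce^{\epsilon N-\gamma(n-N)}\|W_N\|_k+CM\sum_{i\ge N}e^{(\epsilon-\delta)i-\gamma|n-i|}.
\]
Multiply by $e^{\epsilon n}$, and use that $\epsilon n-\gamma|n-i|\le\epsilon i$ for every $i$. We obtain
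\[
e^{\epsilon n}\|W_n\|_{k-1}\le Ce^{2\epsilon N}\|W_N\|_k+CMe^{-\delta N/2}\qquad(n\ge N).
\]
Inserting this in \eqref{LY2} yields
\[
M\le\max_{N\le n<N+m_0}\|W_n\|_k+Ce^{2\epsilon N}\|W_N\|_k+\Big(\tfrac12+Ce^{-\delta N/2}\Big)M .
\]
Fix $N$ so that the last factor in parentheses is at most $3/4$. Then $M$ is bounded by a fixed multiple of $\max_{n<N+m_0}\|W_n\|_k$. This maximum is at most $C\|u\|_k$, which proves \eqref{apriori}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
There are countably many criticalities, so it is enough to find $\mathcal E$ for a fixed $d$. Let $j$ be the least integer with $j\log(1/\theta)>\ell(\nu)$. Let $k$ be the least integer with $(k-2)\log(1/\theta)>j\log K$. Then $k\ge j+2$. Also $k\le C_d\,\ell(\nu)$, because $K$ and $\theta$ depend only on $d$ and $\ell(\nu)\ge\log\frac{1+\sqrt5}2$. Choose $\lambda$ admissible for $k$, with
\[
j\log K<\lambda<(k-2)\log(1/\theta).
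\]

Let $\Omega_0$ be a shift-invariant set of full $P$-measure on which the following hold: items (b) and (c) of Proposition \ref{stationary}, the estimate \eqref{subexp}, the conclusion of Lemma \ref{dichotomy}, and $\frac1n\log q_n\to\ell(\nu)$ for the number $[\hat a_0,\hat a_1,\dots]$. Take a countable union of compact subsets of $\Omega_0$ with full measure, and let $\mathcal E$ be its image under $\omega\mapsto[\hat a_0,\hat a_1,\dots]$. This is a Borel set, and $\nu(\mathcal E)=1$.

Suppose that $f$ has criticality $d$ and that $G^m(\rho)\in\mathcal E$. By shift-invariance, there is $\omega\in\Omega_0$ with $\hat a_n=a_n$ for all $n\ge m$. By Proposition \ref{closed}, the space $\cZ_{k,\lambda}$ is closed. Changing finitely many partial quotients does not affect the growth rate of the denominators, so $\frac1n\log q_n\to\ell(\nu)$ for $\rho$ as well. Proposition \ref{criterion} now gives a linearization obstruction of order at most $k$.
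\end{proof}

\section{Lower bound for the order}\label{lower}

In this section we prove Theorem \ref{thmB}. We first translate the existence of an obstruction into an inequality for densities.

\begin{lemma}\label{density}
Suppose that $f$ has a linearization obstruction $T$ of order at most $k$, where $k\ge1$. There is $C$ such that, for all $q\ge1$ and all $\psi\in C^\infty(S^1)$,
\[
q\,\Big|\int_{S^1}\psi\,dx\Big|\le C\,\|(\psi\circ f^q)Df^q-\psi\|_{k-1}.
\]
\end{lemma}

\begin{proof}
Let $m=\int\psi\,dx$. A primitive of $\psi$ has the form $\Psi=m\Id+v$, with $v\in C^\infty(S^1)$. The periodic function
\[
\phi=\Psi\circ F^q-\Psi=m\,(S_qw+q\rho)+v\circ f^q-v
\]
satisfies $T(\phi)=mq$. Since $T(1)=0$, we have $|T(\phi)|\le C\|D\phi\|_{k-1}$. Finally, $D\phi=(\psi\circ f^q)Df^q-\psi$.
\end{proof}

As a test density we use the reciprocal of the displacement of a return map. This quantity is classical in the theory of circle diffeomorphisms \cite{Yo2,AK}.

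\begin{proof}[Proof of Theorem \ref{thmB}]
Fix $n$, and write $\eta=\eta_n$, $a=a_{n+1}$ and $b=\eta(1)$. Let $\tau(t)=t-\eta(t)$, which is positive on $[0,1]$. By \eqref{pairbounds}, we have $b\ge r_n\ge c$ and $1-b=\xi_n(0)-\xi_n(-s_n)\ge c$. Hence also $b-\eta(b)=\eta(1)-\eta(b)\ge c$. So there is $\epsilon>0$, independent of $n$, with $3\epsilon\le r_n$ and $\epsilon\le b-\eta(b)$.

Choose a smooth $\varphi\colon\R\to[0,1]$ supported in $(0,b)$ and equal to $1$ on $[\epsilon,b-\epsilon]$, with $C^k$ norm bounded independently of $n$. Put $\psi=\varphi/\tau$, extended by zero.

\emph{The mass of $\psi$ is at least $ca$.} The interval $[\eta^{j+1}(1),\eta^j(1)]$ has length $\tau(\eta^j(1))$. As $\tau$ is uniformly Lipschitz, $\tau$ is at most a constant times this length on the whole interval. So the integral of $1/\tau$ over it is at least $c$. For $2\le j<a$, these intervals lie in $[r_n,\eta(b)]\subset[\epsilon,b-\epsilon]$. Thus $\int\psi\ge c(a-2)$. We also have $\int\psi\ge\epsilon/\|\tau\|_0\ge c$, and the claim follows.

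\emph{The error $e=(\psi\circ\eta)D\eta-\psi$ is bounded in $C^{k-1}$.} It is supported in $(0,1)$, and
\[
e=\frac{\varphi\circ\eta-\varphi}{\tau}+(\varphi\circ\eta)\,\frac{\tau D\eta-\tau\circ\eta}{\tau\cdot(\tau\circ\eta)} .
\]
The first term equals $-\int_0^1D\varphi(t-y\tau(t))\,dy$, so it is bounded in $C^{k-1}$. The second vanishes unless $\eta(t)>0$, and in that case $t\ge c$ and $\tau(t)<t$. For such $t$ we have $\tau(\eta(t))=\eta(t)-\eta(t-\tau(t))$, and Taylor's formula gives
\[
\frac{\tau D\eta-\tau\circ\eta}{\tau\cdot(\tau\circ\eta)}(t)=\frac{\int_0^1(1-y)\,D^2\eta(t-y\tau(t))\,dy}{\int_0^1D\eta(t-y\tau(t))\,dy}.
\]
Both integrals are bounded in $C^{k-1}$. By \eqref{pairbounds}, the denominator is at least $c\int_0^1((1-y)t)^{d-1}dy\ge c$. This proves the claim.

Now define $\psi_n\in C^\infty(S^1)$ by $\psi_n(x)=|x_n|^{-1}\psi(x/x_n)$ on $I_n$, and by zero elsewhere. Its integral is at least $ca_{n+1}$, and its support lies in $f^{q_{n+1}}(I_n)$. So $(\psi_n\circ f^{q_{n+1}})Df^{q_{n+1}}-\psi_n$ equals $|x_n|^{-1}e(x/x_n)$ on $I_n$, and vanishes elsewhere. Its $C^{k-1}$ norm is at most $C|x_n|^{-k}$. Lemma \ref{density} and \eqref{scaling} give
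\[
q_{n+2}\le2a_{n+1}q_{n+1}\le C|x_n|^{-k}\le CK^{kn},
\]
and the theorem follows.
\end{proof}

\section{Applications}\label{appl}

\begin{proof}[Proof of Corollary \ref{corC}]
The Gauss measure is ergodic, is equivalent to Lebesgue measure, and has $\ell<\infty$. So Theorem \ref{thmA} applies to almost every $\rho$. If $\rho$ is a quadratic irrational, then some $G^m(\rho)$ is periodic, and we take for $\nu$ the uniform measure on its orbit. In both cases we get an invariant distribution $T\ne0$ with $T(1)=0$. It cannot be a multiple of $\mu$.

Now fix $N\ge1$. For almost every $\rho$, the first part applies to $N\rho$ modulo $1$. Choose $c\in\R$ such that the Arnold map $F(x)=x+c-\frac1{2\pi}\sin2\pi x$ has translation number $N\rho$. Let $f$ be the induced circle map, and let $T$ be a linearization obstruction for $f$. The map $x\mapsto F(Nx)/N$ induces a real-analytic circle homeomorphism $\tilde f$, with $N$ cubic critical points and rotation number $\rho$.

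The covering $\pi(x)=Nx$ satisfies $\pi\circ\tilde f=f\circ\pi$, and $\tilde f$ maps fibres of $\pi$ bijectively onto fibres. So the averaging operator $\pi_*u(y)=\frac1N\sum_{\pi(x)=y}u(x)$ satisfies $\pi_*(u\circ\tilde f)=(\pi_*u)\circ f$. Hence $\tilde T=T\circ\pi_*$ is an $\tilde f$-invariant distribution. It has $\tilde T(1)=0$ and $\tilde T(w\circ\pi)=1$, so it is not a multiple of the invariant measure.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corD}]
Combine Theorem \ref{thmA} with the case $q=1$ of Lemma \ref{density}.
\end{proof}

\end{document}
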